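\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\bits}[1]{\mathtt{#1}}
\newcommand{\bw}{\mathbf{w}}

\title{Exponential growth of Ulam words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulam words are defined by a recursion on binary words: the two letters are Ulam, and a longer word is Ulam if it is the concatenation of two distinct Ulam words in exactly one way. It has been an open question whether their number grows exponentially with the length, the best lower bound valid for all large lengths being linear. We answer this question positively: there are at least $1.12^{\,n-33}$ Ulam words of every length $n$. The proof is constructive and can be checked by hand. It exhibits a regular language of Ulam words, built from copies of $\bits{101101}$ separated by runs of zeros whose even lengths can be chosen independently.
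\end{abstract}

\section{Introduction}

The Ulam sequence $1,2,3,4,6,8,11,\ldots$ is obtained from $1$ and $2$ by repeatedly adjoining the least larger integer that is a sum of two distinct earlier terms in exactly one way \cite{Ulam}. Kravitz and Steinerberger carried this rule over to other algebraic structures \cite{KS}, and Bade, Cui, Labelle and Li applied it to concatenation \cite{BCLL}. This gives the \emph{Ulam words}: the letters $\zero$ and $\one$ are Ulam, and a longer word is Ulam if it splits in exactly one way into two distinct Ulam words. Let $\U_n$ be the set of Ulam words of length $n$. Two questions have been raised about its size.
\begin{enumerate}
\item Does $\#\U_n$ grow exponentially with $n$?
\item How does the density $\#\U_n/2^n$ behave? It is conjectured in \cite[Conjecture 3.10]{BCLL} to have a positive limit, and in \cite{Bates}, on the basis of more data, to be of order $n^{-3/10}$.
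\end{enumerate}
The first question is stated as open by Adutwum, Clark, Emerson, Sheydvasser, Sheydvasser and Tougouma \cite{Bates}, who prove that $\#\U_n\ge 2n+4$ for $n\ge6$. Here we give it a positive answer. We show that the word
\begin{equation}
\label{eq:family}
\bits{100101}\ \zero^{g_1}\ \bits{101101}\ \zero^{g_2}\ \bits{101101}\ \cdots\ \zero^{g_m}\ \bits{101101}
\end{equation}
is Ulam for every $m\ge1$ and all even integers $g_1,\ldots,g_m\ge8$, and that it remains Ulam when one $\zero$ is appended. It follows that $\#\U_n\ge\lambda^{n-33}$ for all $n$, where $\lambda=1.1204\ldots$ (Theorem~\ref{thm:count}). This base is far from $2$, and the second question remains open.

Earlier descriptions of Ulam words concern words with few runs, such as $\zero^a\one\zero^b$, $\zero^a\bits{11}\zero^b$ and $\zero^a\bits{101}\zero^b$ in \cite{BCLL}, words with two $\one$'s in \cite{Mandelshtam}, and $\zero^a\one^b$ or $\zero^a\bits{10101}\zero^b$ in \cite{Bates}. Such families have polynomial size. The paper \cite{Bates} also states an exponential lower bound along an unspecified subsequence of lengths, for every base below $1.648\ldots$. That statement says nothing about the remaining lengths. Moreover, its proof in the arXiv version has a gap, which we explain in Section~\ref{sec:doubling}, and we do not use it.

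It is instructive to compare with the variant in which the two factors may be equal. There, a word is accepted if and only if its length is a power of $2$ \cite{BCLL}, so that most lengths carry no word at all. A bound valid for every length must therefore use the exclusion of squares. Our construction does so through the words $\bits{0101}$ and $\bits{1010}$.

The text is arranged as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:zeros}, we determine, for a few short words, how many zeros can be appended to them so as to get an Ulam word. Section~\ref{sec:block} does the same on both sides of $\bits{101101}$. In Section~\ref{sec:factors}, we prove that an Ulam factor of \eqref{eq:family} which is not a prefix cannot extend across one of the runs $\zero^{g_i}$. This leaves so few ways of splitting a prefix that all of them can be listed, which we do in Section~\ref{sec:prefixes}. The lower bound is derived in Section~\ref{sec:counting}, and Section~\ref{sec:doubling} compares our approach with the doubling argument of \cite{Bates}. Two open problems are stated on the way.

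\section{Preliminaries}
\label{sec:prelim}

All words are over the alphabet $\{\zero,\one\}$. We write $|w|$ for the length of a word $w$ and $\widetilde w$ for its reversal. For a statement $S$, the symbol $[S]$ stands for $1$ if $S$ holds and for $0$ otherwise. We let $\N=\{0,1,2,\ldots\}$ and
\[
P_k=\{k,k+2,k+4,\ldots\}\qquad (k\in\N).
\]
Thus $\N$ is the disjoint union of $P_0$, $\{1\}$ and $P_3$.

\begin{definition}
The set $\U$ of \emph{Ulam words} is defined by induction on the length. A \emph{representation} of a word $w$ is a pair $(u,v)$ of Ulam words such that $w=uv$ and $u\ne v$. We let $r(w)$ be the number of representations of $w$. A nonempty word $w$ is Ulam if $|w|=1$ or $r(w)=1$. The empty word is not Ulam.
\end{definition}

\begin{example}
The word $\bits{001}$ is Ulam, its only representation being $(\zero,\bits{01})$. The word $\bits{0101}$ is not, because the pair $(\bits{01},\bits{01})$ is not a representation and there is no other candidate. Neither is $\bits{10010}$, which has the two representations $(\one,\bits{0010})$ and $(\bits{100},\bits{10})$. Table~\ref{tab:small} lists the Ulam words of length at most $4$.
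\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
$n$ & $\U_n$\\ \hline
1 & $\zero,\ \one$\\
2 & $\bits{01},\ \bits{10}$\\
3 & $\bits{001},\ \bits{011},\ \bits{100},\ \bits{110}$\\
4 & $\bits{0001},\ \bits{0010},\ \bits{0100},\ \bits{0111},\ \bits{1000},\ \bits{1011},\ \bits{1101},\ \bits{1110}$
\end{tabular}
\caption{The shortest Ulam words.}
\label{tab:small}
\end{table}

The next two facts appear in \cite{BCLL}.

\begin{lemma}
\label{lem:basic}
A word is Ulam if and only if its reversal is Ulam. The word $\zero^n$ is Ulam if and only if $n=1$.
\end{lemma}

\begin{proof}
Both claims follow by induction on the length. For the first one, $(u,v)\mapsto(\widetilde v,\widetilde u)$ is a bijection from the representations of $w$ to those of $\widetilde w$. For the second one, if $n\ge2$, both factors in a representation of $\zero^n$ would be equal to $\zero$, which is not allowed.
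\end{proof}

\section{Appending zeros to a word}
\label{sec:zeros}

\begin{definition}
For a word $x$ ending with $\one$, we set $R(x)=\{b\in\N\colon x\zero^b\in\U\}$.
\end{definition}

By Lemma~\ref{lem:basic}, the word $\zero^a\widetilde x$ is Ulam if and only if $a\in R(x)$. The sets $R(x)$ are known to be eventually periodic; this is an instance of the column phenomenon of \cite{KS,BCLL}. Their first few elements will matter to us, so we compute them exactly, using the same case distinction as in \cite{BCLL}.

\begin{lemma}
\label{lem:rec}
We have $R(\one)=\N$. Let $x$ be a word of length at least $2$ ending with $\one$, and let $f_x(b)$ be the number of ways of writing $x=uv$ with $u\in\U$, $v$ nonempty, $b\in R(v)$ and $u\ne v\zero^b$. Then, for all $b\in\N$,
\begin{equation}
\label{eq:rec}
b\in R(x)\iff f_x(b)+[b-1\in R(x)]=1 .
\end{equation}
\end{lemma}

\begin{proof}
The representations of $x\zero^b$ whose right factor contains a $\one$ are counted by $f_x(b)$. In any other representation, the right factor is $\zero$ by Lemma~\ref{lem:basic}, and such a representation exists if and only if $b-1\in R(x)$. This proves \eqref{eq:rec}. In the same way, for $b\ge1$, the only possible representation of $\one\zero^b$ is $(\one\zero^{b-1},\zero)$, so $R(\one)=\N$ by induction.
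\end{proof}

\begin{proposition}
\label{prop:rows}
The sets $R(x)$ are as given in the last column of Table~\ref{tab:rows}.
\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|cccc|l}
 & & \multicolumn{4}{c|}{$f_x(b)$ for $b$ in} & \\
$x$ & $x=u\cdot v$ with $u\in\U$ & $\{0\}$ & $\{1\}$ & $P_2$ & $P_3$ & $R(x)$\\ \hline
$\bits{01}$ & $\zero\cdot\one$ & 1&1&1&1 & $P_0$\\
$\bits{101}$ & $\one\cdot\bits{01}$,\ \ $\bits{10}\cdot\one$ & 2&0&2&1 & $P_3$\\
$\bits{0101}$ & $\zero\cdot\bits{101}$,\ \ $\bits{01}\cdot\bits{01}$ & 0&0&1&1 & $P_2$\\
$\bits{1101}$ & $\one\cdot\bits{101}$,\ \ $\bits{110}\cdot\one$ & 1&1&1&2 & $P_0$\\
$\bits{00101}$ & $\zero\cdot\bits{0101}$,\ \ $\bits{001}\cdot\bits{01}$,\ \ $\bits{0010}\cdot\one$ & 2&1&3&1 & $P_1$\\
$\bits{01101}$ & $\zero\cdot\bits{1101}$,\ \ $\bits{01}\cdot\bits{101}$,\ \ $\bits{011}\cdot\bits{01}$ & 2&0&2&1 & $P_3$\\
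$\bits{100101}$ & $\one\cdot\bits{00101}$,\ \ $\bits{10}\cdot\bits{0101}$,\ \ $\bits{100}\cdot\bits{101}$ & 0&1&1&2 & $\{1\}\cup P_4$
\end{tabular}
\caption{Computation of some sets $R(x)$.}
\label{tab:rows}
\end{table}

\begin{proof}
We go through the table from top to bottom. The second column lists all the Ulam proper prefixes $u$ of $x$. They are read from Table~\ref{tab:small}, together with the fact that $\bits{10010}\notin\U$. Each corresponding suffix $v$ is either $\one$ or a word of an earlier row, so $R(v)$ is known. The value $f_x(b)$ is the sum of the terms $[b\in R(v)]$, except that the term with $u=v\zero^b$, if any, is omitted. This exception occurs twice: for $\bits{10}\cdot\one$ with $b=1$, and for $\bits{01}\cdot\bits{01}$ with $b=0$. We obtain the listed values of $f_x$.

Finally, \eqref{eq:rec} determines $R(x)$ by induction on $b$. In the last row, for instance, the sum $f_x(b)+[b-1\in R(x)]$ equals $0,1,2,2$ for $b=0,1,2,3$, and from then on it equals $1$ for even $b$ and $3$ for odd $b$. The other rows are checked in the same way.
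\end{proof}

The first three rows and the fifth one also follow from the results of \cite{BCLL} on words with at most two $\one$'s. Note that the last row is of a different kind from the others: $R(\bits{100101})$ contains infinitely many even numbers but exactly one odd number. We will show that this property can be passed on indefinitely.

\section{The block \texorpdfstring{$\bits{101101}$}{101101}}
\label{sec:block}

From now on, we let
\[
s=\bits{100101}\qquad\text{and}\qquad c=\bits{101101},
\]
and we let $c_i$ be the prefix of length $i$ of $c$. The word $c$ is a palindrome, so $c=c_i\,\widetilde{c}_{6-i}$ for $1\le i\le5$, where $\widetilde c_j$ is the reversal of $c_j$. The words $\widetilde c_1,\ldots,\widetilde c_5$ are $\one,\bits{01},\bits{101},\bits{1101},\bits{01101}$. By Lemma~\ref{lem:rec} and Proposition~\ref{prop:rows},
\begin{equation}
\label{eq:ci}
R(\widetilde c_1)=\N,\qquad R(\widetilde c_2)=R(\widetilde c_4)=P_0,\qquad R(\widetilde c_3)=R(\widetilde c_5)=P_3 .
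\end{equation}

\begin{proposition}
\label{prop:block}
For $a,b\in\N$, the word $\zero^ac\,\zero^b$ is Ulam if and only if $(a,b)\in(P_0\times P_3)\cup(P_3\times P_0)$, that is, if and only if $a+b$ is odd and neither $a$ nor $b$ equals $1$.
\end{proposition}

\begin{proof}
Let $f(a,b)$ be the number of representations of $\zero^ac\,\zero^b$ of the form $(\zero^ac_i,\ \widetilde c_{6-i}\zero^b)$ with $1\le i\le5$. These two factors can be equal only if they contain the same number of $\one$'s, which forces $i=3$ and then $a=b=0$. In that case they are not Ulam. Hence, by \eqref{eq:ci},
\[
f(a,b)=[b\in P_3]+2\,[a\in P_0][b\in P_0]+[a\in P_3][b\in P_3]+[a\in P_3],
\]
which takes the following values.
\[
\begin{array}{c|ccc}
 & b\in P_0 & b=1 & b\in P_3\\ \hline
a\in P_0 & 2&0&1\\
a=1 & 0&0&1\\
a\in P_3 & 1&1&3
\end{array}
\]
By Lemma~\ref{lem:basic}, the only other possible representations are
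\begin{equation}
\label{eq:outer}
(\zero,\ \zero^{a-1}c\,\zero^b)\ \text{ if } a\ge1,\qquad (\zero^ac\,\zero^{b-1},\ \zero)\ \text{ if } b\ge1 .
\end{equation}

We argue by induction on $a+b$. If $a+b$ is odd, then the induction hypothesis rules out both pairs in \eqref{eq:outer}. The number of representations is thus $f(a,b)$, which is $0$ if $a=1$ or $b=1$, and $1$ otherwise.

Let $a+b$ be even. If neither $a$ nor $b$ is $1$, then $f(a,b)\ge2$. If $a=b=1$, then $f(a,b)=0$ and the induction hypothesis rules out both pairs in \eqref{eq:outer}. If $a=1$ and $b\in P_3$, then $f(a,b)=1$ and the first pair in \eqref{eq:outer} is a second representation. The case $a\in P_3$, $b=1$ is symmetric. In none of these cases is the word Ulam.
\end{proof}

\begin{corollary}
\label{cor:clean}
Let $y$ be a nonempty suffix of $\bits{00101}$ or of a word $\zero^ac$. If $R(y)$ contains an even number, then $P_2\subseteq R(y)$. If $R(y)$ contains an odd number, then $P_3\subseteq R(y)$.
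\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rec} and Propositions~\ref{prop:rows} and~\ref{prop:block}, the set $R(y)$ is one of $\emptyset$, $\N$, $P_0$, $P_1$, $P_2$, $P_3$.
\end{proof}

\section{Factors containing a gap}
\label{sec:factors}

In this section and the next one, $g_1,g_2,\ldots$ is an arbitrary sequence of even integers, all at least $8$. We consider the infinite word
\[
\bw=s\,\zero^{g_1}c\,\zero^{g_2}c\,\zero^{g_3}c\cdots
\]
and the word $\bw'$ obtained from it by deleting its first letter.

\begin{definition}
A \emph{gap} is a word $\one\zero^g\one$ with $g\ge8$.
\end{definition}

The occurrences of gaps in $\bw$ are precisely the runs $\zero^{g_i}$ together with their two neighboring letters. We now show that a factor can be cut inside such a run either in no way or in several ways. A dichotomy of this kind was used in \cite[Theorem 3.7]{BCLL} to bound the distance between the $\one$'s of an Ulam word with exactly two $\one$'s.

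\begin{theorem}
\label{thm:gap}
No Ulam factor of $\bw'$ contains a gap.
\end{theorem}

\begin{proof}
Suppose the contrary. Let $x$ be a shortest Ulam factor of $\bw'$ containing a gap, and let $(u,v)$ be its representation. By minimality, neither $u$ nor $v$ contains a gap. So the cut between $u$ and $v$ lies between the two $\one$'s of every occurrence of a gap in $x$, and there is only one such occurrence. We can therefore write
\[
x=y\,\zero^g z,
\]
where $g\ge8$ is even, $y$ is a nonempty suffix of $\bits{00101}$ or of a word $\zero^ac$, and $z$ is a nonempty prefix of a word $c\,\zero^b$. As $c$ is a palindrome, Corollary~\ref{cor:clean} applies to both $y$ and $\widetilde z$.

For $0\le i\le g$, the pair $\pi_i=(y\zero^i,\ \zero^{g-i}z)$ consists of two Ulam words if and only if $i\in R(y)$ and $g-i\in R(\widetilde z)$. We have $(u,v)=\pi_k$ for some $k$, and $k$ and $g-k$ have the same parity.

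If $k$ is even, then both $R(y)$ and $R(\widetilde z)$ contain $P_2$. Since $g\ge8$, the pairs $\pi_2$, $\pi_4$, $\pi_6$ consist of Ulam words. At most one of them has two factors of the same length. Hence $r(x)\ge2$, a contradiction.

If $k$ is odd, then both $R(y)$ and $R(\widetilde z)$ contain $P_3$. Since $g\ge8$, the pairs $\pi_3$ and $\pi_5$ consist of Ulam words. Assume that $y\zero^i=\zero^{g-i}z$ for some $i\in\{3,5\}$. Then $y$ starts with $\zero^{g-i}\one$, where $g-i\ge3$. No suffix of $\bits{00101}$ or of $c$ starts with three zeros, so $y=\zero^{g-i}c$. But $\zero^{g-i}c\,\zero^i$ is not Ulam by Proposition~\ref{prop:block}, because $g$ is even. Thus $\pi_3$ and $\pi_5$ are both representations of $x$, which is again a contradiction.
\end{proof}

\begin{example}
Runs of length $6$ cannot be allowed in Theorem~\ref{thm:gap}. Consider $x=\bits{101}\,\zero^6\,\bits{101}$. A proper factor of $x$ containing $\one\zero^6\one$ has $0$, $2$, $4$ or $7$ representations with the cut between these two $\one$'s, by Lemma~\ref{lem:rec} and Proposition~\ref{prop:rows}. By induction on the length, it has no others and is not Ulam. Since $R(\bits{101})=P_3$, the only representation of $x$ is $(\bits{101000},\bits{000101})$. So $x$ is Ulam.
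\end{example}

\section{Prefixes containing a gap}
\label{sec:prefixes}

Theorem~\ref{thm:gap} leaves out the factors starting at the first letter of $\bw$, and these behave quite differently. We set
\[
w_0=s\qquad\text{and}\qquad w_m=w_{m-1}\,\zero^{g_m}c\quad (m\ge1),
\]
so that $w_m$ is the word \eqref{eq:family}.

\begin{theorem}
\label{thm:prefix}
For every $m\ge1$, we have $R(w_m)=\{0,1\}\cup P_4$. In particular, $w_m$ and $w_m\zero$ are Ulam words.
\end{theorem}

\begin{proof}
We use induction on $m$. Write $w=w_{m-1}$ and $g=g_m$. By Proposition~\ref{prop:rows} if $m=1$, and by the induction hypothesis otherwise, $R(w)$ contains $4$ and $6$, and its only odd element is $1$. Let
\[
J=\{g-i\colon i\in R(w),\ i\le g\}.
\]
Since $g$ is even and $g\ge8$, the set $J$ has exactly one odd element, namely $g-1\in P_3$, and at least two even elements, namely $g-4$ and $g-6$.

Let $z$ be a nonempty prefix of a word $c\,\zero^b$, and let $x=w\,\zero^gz$. The word $w_m$ does not depend on $g_{m+1}$, so we may assume that $g_{m+1}\ge b$. Then $x$ is a prefix of $\bw$. Suppose that $x=uv$ with $u,v\in\U$. The word $v$ is a factor of $\bw'$, so it contains no gap by Theorem~\ref{thm:gap}. Hence $w$ is a prefix of $u$. In particular, $u$ starts with $\bits{1001}$, which does not occur in $\bw'$, and so $u\ne v$. Separating the cuts inside $z$ from the others, we obtain
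\[
r(x)=\alpha(z)+\beta(z),
\]
where
\begin{align*}
\alpha(z)&=\#\{j\in J\colon \zero^jz\in\U\},\\
\beta(z)&=\#\{(z',z'')\colon z=z'z'',\ z'\text{ nonempty},\ w\,\zero^gz'\in\U,\ z''\in\U\}.
\end{align*}
For each $z$, the set of all $j\in\N$ with $\zero^jz\in\U$ is given by \eqref{eq:ci} or by Proposition~\ref{prop:block}. Intersecting it with $J$ gives the values of $\alpha$ in Table~\ref{tab:alpha}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc|ccc}
 & & & & & & \multicolumn{3}{c}{$c\,\zero^b$}\\
$z$ & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_5$ & $b\in P_0$ & $b=1$ & $b\in P_3$\\ \hline
$\{j\colon\zero^jz\in\U\}$ & $\N$ & $P_0$ & $P_3$ & $P_0$ & $P_3$ & $P_3$ & $\emptyset$ & $P_0$\\
$\alpha(z)$ & $\ge3$ & $\ge2$ & $1$ & $\ge2$ & $1$ & $1$ & $0$ & $\ge2$
\end{tabular}
\caption{Number of representations of $w\,\zero^gz$ whose right factor is $\zero^jz$ for some $j$.}
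\label{tab:alpha}
\end{table}

We first treat the proper prefixes of $c$. For $z\in\{c_1,c_2,c_4\}$, we have $\alpha(z)\ge2$, so $w\,\zero^gz$ is not Ulam. It follows that $\beta(c_3)=0$. As $\alpha(c_3)=1$, the word $w\,\zero^gc_3$ is Ulam. Next, $c_5=c_3\cdot\bits{10}$ gives $\beta(c_5)\ge1$. As $\alpha(c_5)=1$, the word $w\,\zero^gc_5$ is not Ulam.

Now let $z=c\,\zero^b$, so that $x=w_m\zero^b$. Consider a pair $(z',z'')$ counted by $\beta(z)$. If $z'$ is a proper prefix of $c$, then $z'=c_3$ by the previous paragraph, and $z''=\bits{101}\,\zero^b$, which is Ulam if and only if $b\in P_3$. Otherwise $z''=\zero$ by Lemma~\ref{lem:basic}. Therefore
\[
\beta(c\,\zero^b)=[b\in P_3]+[b-1\in R(w_m)].
\]
If $b\in P_3$, then $\alpha(z)\ge2$, so $b\notin R(w_m)$. For all other $b$, Table~\ref{tab:alpha} yields
\[
r(w_m\zero^b)=[b\text{ is even}]+[b-1\in R(w_m)].
\]
This equals $1$ for $b=0$, hence $1$ for $b=1$, hence $2$ for $b=2$. For $b\in P_4$ it equals $1$, because $b-1\in P_3$. We conclude that $R(w_m)=\{0,1\}\cup P_4$.
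\end{proof}

\begin{example}
For $g_1=8$, we have $w_1=\bits{10010100000000101101}$. Its Ulam prefixes have lengths $1,2,3,7,10,12,14,17,20$, and its representation is $(\bits{1001010},\ \zero^7c)$. In general, the representation of $w_m$ is $(w_{m-1}\zero,\ \zero^{g_m-1}c)$, and that of $w_m\zero$ is $(w_m,\zero)$.
\end{example}

\begin{remark}
The induction rests on the fact that $\zero^jc\,\zero$ is never Ulam. The even elements of $J$ give $w_m\zero^b$ too many representations for every odd $b$ except $b=1$, and this single exception provides the unique odd element needed to cross the next gap. It can be traced back to the square $\bits{1010}$, which is the reason why $1\notin R(\bits{101})$.
\end{remark}

Theorem~\ref{thm:prefix} only produces Ulam words with a very particular beginning. The data and conjectures of \cite{Bates} suggest that there is no restriction at all.

\begin{open}
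Is every binary word a prefix of some Ulam word?
\end{open}

\section{Counting Ulam words of length \texorpdfstring{$n$}{n}}
\label{sec:counting}

We can now answer the first question of the introduction. Let $\lambda=1.1204\ldots$ be the unique real number greater than $1$ such that $\lambda^{14}=\lambda^{12}+1$.

\begin{theorem}
\label{thm:count}
For every $n\ge1$, we have $\#\U_n\ge\lambda^{n-33}$.
\end{theorem}

\begin{proof}
For $n<20$, it is enough to note that $\one\zero^{n-1}$ is Ulam. Let $n\ge20$, and write $n=6+2N+b$ with $b\in\{0,1\}$ and $N\ge7$. Let $a_N$ be the number of sequences $(k_1,\ldots,k_m)$ of integers, of any length $m\ge1$, such that $k_i\ge7$ for all $i$ and $k_1+\cdots+k_m=N$. Given such a sequence, the integers $g_i=2k_i-6$ are even and at least $8$. The corresponding word $w_m\zero^b$ has length $n$, and it is Ulam by Theorem~\ref{thm:prefix}. Distinct sequences give distinct words, because the $g_i$ are the lengths of the successive runs of at least eight zeros. Hence $\#\U_n\ge a_N$.

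We have $a_N=1$ for $7\le N\le13$. For $N\ge14$, we have $a_N=a_{N-7}+a_{N-1}$, as one sees by deleting the last term of a sequence if it is $7$ and decreasing it by one otherwise. Since $\mu=\lambda^2$ satisfies $\mu^7=\mu^6+1$, an induction gives $a_N\ge\mu^{N-13}$ for all $N\ge7$. Therefore
\[
\#\U_n\ge\lambda^{2N-26}=\lambda^{n-32-b}\ge\lambda^{n-33}. \qedhere
\]
\end{proof}

\begin{remark}
Whether a word is Ulam depends only on its factors. So Theorem~\ref{thm:count} also holds for the Ulam words over any larger alphabet.
\end{remark}

Each of the two conjectures mentioned in the introduction would give a positive answer to the following problem.

\begin{open}
Does $(\#\U_n)^{1/n}$ converge? Is its limit equal to $2$?
\end{open}

\section{Explicit families versus doubling}
\label{sec:doubling}

The subsequence bound of \cite{Bates} is deduced from the inequality
\begin{equation}
\label{eq:doubling}
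(\#\U_n)^2\le\#\U_n+\#\U_{n+1}+\cdots+\#\U_{2n}.
\end{equation}
The proof of \eqref{eq:doubling} in Section~3 of the arXiv version of that paper uses only the following property of the language $L=\U$.
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are distinct words of $L$ of the same length, then either $uv\in L$, or $uv$ is the concatenation of two words of $L$ of different lengths.
\end{itemize}
Each pair of distinct words of $\U_n$ thus yields an Ulam word of length between $n+1$ and $2n$, and the number of pairs is then bounded by the number of such words. However, different pairs may yield the same word. For example, $\bits{0001}\cdot\bits{1011}=\bits{00011}\cdot\bits{011}$ and $\bits{0001}\cdot\bits{1110}=\bits{00011}\cdot\bits{110}$ both yield $\bits{00011}$. The next proposition shows that the step cannot be justified from $(*)$ alone.

\begin{proposition}
The language $L=\zero^*\one^*\zero^*$ satisfies $(*)$ and has only $1+n(n+1)/2$ words of length $n$. In particular, the analogue of \eqref{eq:doubling} for $L$ fails for all large $n$.
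\end{proposition}

\begin{proof}
Let $u,v\in L$ be such that $uv\notin L$. Then $uv$ has exactly two runs of $\one$'s, separated by at least one $\zero$. Each of the at least two positions between these runs cuts $uv$ into two words of $L$, and at most one of these positions is the middle of $uv$. This proves $(*)$. A word of $L$ of length $n$ is determined by the set of positions of its $\one$'s, which is empty or an interval. This gives the count. The two sides of the analogue of \eqref{eq:doubling} are then of order $n^4$ and $n^3$ respectively.
\end{proof}

This does not show that \eqref{eq:doubling} is false for Ulam words. Theorem~\ref{thm:count} gives an independent proof of the qualitative conclusion drawn from it in \cite{Bates}, and does so for all lengths, with the base $\lambda$ in place of $1.648\ldots$.

\end{document}
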